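\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Usf}{\mathsf{U}}
\newcommand{\Tame}{\mathrm{Tame}}
\newcommand{\card}{\operatorname{card}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{reptransfer}{Theorem~\ref{thm:transfer}}
\newtheorem*{repmain}{Main Theorem~\ref{thm:main}}

\title{Low sets and short proofs\\ of the $\forall\Sigma^0_3$-theorems of $\RT^2_2$}
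\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Hou\'erou and Patey showed that proofs of $\forall\Sigma^0_3$-sentences in
$\WKL_0+\RT^2_2$ can be turned in polynomial time into proofs in
$\RCA_0+\BSig_2$. We give a short proof of this theorem. We show that if an
extension of $\RCA_0$ is polynomially simulated by $\RCA_0$ for
$\forall\Sigma^0_2$-sentences, then it is polynomially simulated by
$\RCA_0+\BSig_2$ for $\forall\Sigma^0_3$-sentences. The earlier
$\forall\Sigma^0_2$ theorem of Ko{\l}odziejczyk, Wong and Yokoyama then gives
the result. The argument is one finite injury construction of a low set. It
needs neither parameterized largeness nor Milliken's tree theorem.
\end{abstract}

\section{Introduction}

A conservation theorem says that some axioms can be removed from the proofs of
certain sentences, but not what their removal costs. A theory $\Usf_0$
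\emph{polynomially simulates} a theory $\Usf_1$ with respect to a class of
sentences $\Gamma$ if some polynomial-time algorithm turns every
$\Usf_1$-proof of a sentence in $\Gamma$ into a $\Usf_0$-proof of the same
sentence. The first examples in reverse mathematics concern weak K\"onig's
lemma, which H\'ajek~\cite{hajek} eliminated by an interpretation based on low
sets, and Avigad~\cite{avigad} by formalized forcing. See
Pudl\'ak~\cite{pudlak} for background on proof size.

Ramsey's theorem for pairs and two colors ($\RT^2_2$) asserts that every
$f:[\NN]^2\to 2$ is constant on $[H]^2$ for some infinite set $H$. Patey and
Yokoyama~\cite{py} established the $\forall\Sigma^0_2$-conservativity of
$\WKL_0+\RT^2_2$ over $\RCA_0$. The bounds of Ko{\l}odziejczyk and
Yokoyama~\cite{ky} for $\alpha$-largeness then led to the following theorem,
which is the main result of~\cite{kwy}.

\begin{theorem}[Ko{\l}odziejczyk, Wong and Yokoyama~\cite{kwy}]\label{thm:kwy}
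$\RCA_0$ polynomially simulates $\WKL_0+\RT^2_2$ with respect to
$\forall\Sigma^0_2$-sentences.
\end{theorem}

This is false for $\forall\Sigma^0_3$-sentences, since $\RT^2_2$ implies
$\BSig_2$~\cite{hirst}. Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}
obtained $\forall\Sigma^0_3$-conservativity over $\RCA_0+\BSig_2$ by building
a $\Pi^0_3$-formula into the definition of largeness. Their bounds were
exponential, and they asked whether a speedup occurs at this level
\cite[Question~8.1]{lpy}. Le Hou\'erou and Patey~\cite{lp} showed that none
does for these sentences.

\begin{maintheorem}[Le Hou\'erou and Patey~\cite{lp}]\label{thm:main}
With respect to $\forall\Sigma^0_3$-sentences, $\WKL_0+\RT^2_2$ is
polynomially simulated by $\RCA_0+\BSig_2$.
\end{maintheorem}

Their proof introduces a further notion of largeness, derives polynomial
bounds for it from the finite Milliken tree theorem, and adapts the proof of
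Theorem~\ref{thm:kwy} to these bounds. More recently, Hwang proved that
$\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$; we know this result
through the account in Patey~\cite{patey}. By the work of Fiori-Carones,
Ko{\l}odziejczyk, Wong and Yokoyama~\cite{fkwy}, it also yields a
polynomial-time translation (see \cite[Section~8]{lpy}). That route covers
more sentences, but requires determining the whole first-order part of
$\RT^2_2$. We use none of these later results.

In this article, we show that the step from $\forall\Sigma^0_2$ to
$\forall\Sigma^0_3$, which is the subject of \cite{lpy} and~\cite{lp},
requires no Ramsey theory. It can be made for all theories at once.

\begin{theorem}\label{thm:transfer}
Let $\Usf$ be a theory in second-order arithmetic whose axioms include those
of $\RCA_0$. If $\RCA_0$ polynomially simulates $\Usf$ with respect to
$\forall\Sigma^0_2$-sentences, then $\RCA_0+\BSig_2$ polynomially simulates
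$\Usf$ with respect to $\forall\Sigma^0_3$-sentences.
\end{theorem}

The idea is as follows. A $\Pi^0_3$-statement $\forall x\exists y\forall z\,
\theta$ says that for each $x$, the natural guess for $y$ changes finitely
often. Suppose that we look at the guesses only at the stages in an infinite
set $X$, and see at most $2x+1$ changes. This is a $\Pi^0_2$ property of $X$,
and it implies the statement over $\RCA_0$. Conversely, if the statement and
$\BSig_2$ hold, then we can define such a set $X$ which is low, and so can be
added to the model. One quantifier over numbers has thus been traded for a
quantifier over sets.

The tools are classical. We use the finite injury strategy for lowness, with
dumping (see Soare~\cite{soare}), and we get an interpretation from a
definable low set as H\'ajek~\cite{hajek} did. The idea that an added set can
make complicated information easy to approximate occurs in Mohrherr's
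truth-table jump inversion~\cite{mohrherr} and, for models of $\ISig_1$, in
Towsner~\cite{towsner}. To our knowledge, Theorem~\ref{thm:transfer} is new.
Apart from textbook facts, Theorem~\ref{thm:kwy} is the only result we quote,
and it enters only in the last line of the proof. We do not recover the finite
combinatorial bounds of~\cite{lp}.

The article has three parts. Section~\ref{sec:tame} defines the $\Pi^0_2$
property, which we call tameness. Section~\ref{sec:low} constructs a low tame
set. Section~\ref{sec:simulation} deduces Theorem~\ref{thm:transfer} and Main
Theorem~\ref{thm:main}.

\subsection{Notation}

A $\forall\Sigma^0_n$-sentence is a block of universal set and number
quantifiers followed by a $\Sigma^0_n$-formula. Proofs are written in a
Hilbert system, as in~\cite{kwy}. The theory $\RCA_0$ has a finite set of
axioms from which any instance of its schemes can be derived in polynomial
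time, by the usual argument with a universal $\Sigma^0_1$-formula (see
\cite{hp,pudlak}). We may therefore treat it as finitely axiomatized.

We identify finite sets with their codes, and write $E\preceq F$ if $E$ is an
initial segment of $F$. Given a model $\M=(M,S)$ of $\RCA_0$, a set
$Y\subseteq M$, not necessarily in $S$, is \emph{regular} if $Y\cap[0,m)$ is
coded in $M$ for every $m\in M$. By $\ISig_1$, all $\Sigma^0_1$-definable sets
are regular, and every bounded monotone sequence of numbers in $S$ is
eventually constant. Computations with a regular oracle $Y$ are defined
through its coded initial segments. We let $W^Y_e$ be the domain of the $e$th
Turing functional $\Phi^Y_e$, and $Y'=\{e: e\in W^Y_e\}$.

\section{Tame sets}\label{sec:tame}

Given a set $R$, we write $R(x,y,z)$ for $\langle x,y,z\rangle\in R$, and let
$$T(R)\ \equiv\ \forall x\,\exists y\,\forall z\ R(x,y,z).$$
The guess at stage $s$ for a witness to $x$ is
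$$w_R(x,s)=\text{the least $y$ such that $y\geq s$ or }\forall z<s\ R(x,y,z).$$
The function $w_R$ is primitive recursive in $R$, and non-decreasing in $s$.
The following lemma contains our only use of $\BSig_2$.

\begin{lemma}[$\RCA_0+\BSig_2$]\label{lem:settle}
Suppose $T(R)$. For every $b$, there is some $m$ such that
$w_R(x,s)=w_R(x,m)$ for all $x<b$ and $s\geq m$.
\end{lemma}
\begin{proof}
If $\forall z\,R(x,y,z)$, then $w_R(x,s)\leq y$ for every $s$. So for every
$x$, the sequence $w_R(x,\cdot)$ is constant from some $m_x$ on. This property
of $x$ and $m_x$ is $\Pi^0_1$, so $\BSig_2$ gives a bound $m$ which works for
all $x<b$.
\end{proof}

\begin{definition}
A set $X$ is \emph{$R$-tame} if it is infinite and, for every $x$, there are
at most $2x+1$ pairs $t<t'$ of consecutive elements of $X$ such that
$w_R(x,t)\neq w_R(x,t')$.
\end{definition}

Being infinite is $\Pi^0_2$. The second condition says that for all $x$ and
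$n$, at most $2x+1$ such pairs lie below $n$, so it is $\Pi^0_1$. We fix a
$\Pi^0_2$-formula $\Tame(R,X)$ which expresses over $\RCA_0$ that $X$ is
$R$-tame.

\begin{lemma}[$\RCA_0$]\label{lem:tame-implies}
If there is an $R$-tame set, then $T(R)$ holds.
\end{lemma}
\begin{proof}
Let $X$ be $R$-tame and fix $x$. The number of changes of $w_R(x,\cdot)$ along
$X\cap[0,n)$ is non-decreasing in $n$ and bounded, hence eventually constant.
Thus $w_R(x,\cdot)$ has a constant value $y$ on a final segment of $X$. Given
$z$, pick $s>\max(y,z)$ in this final segment. Since $w_R(x,s)=y<s$ and $z<s$,
we have $R(x,y,z)$.
\end{proof}

\section{Construction of a low tame set}\label{sec:low}

We now prove a converse of Lemma~\ref{lem:tame-implies}, in which the tame set
is definable but may lie outside the model. We first recall when a set can be
added to a model of $\RCA_0$.

\begin{lemma}[Folklore]\label{lem:folklore}
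Let $(M,S)\models\RCA_0$, and let $Y\subseteq M$ be such that $Y$ and $Y'$ are
regular. Let $S_Y$ consist of the sets $W^Y_i$ whose complement is of the form
$W^Y_j$, where $i,j\in M$. Then $(M,S_Y)\models\RCA_0$.
\end{lemma}
\begin{proof}
Bounded formulas and halting computations consult only an initial segment of
$Y$, and these segments are coded. So the enumeration and $s$-$m$-$n$
theorems, which hold in $M$ for finite oracles, hold for $Y$. Hence the
$\Sigma_1(Y)$-definable sets are exactly the sets $W^Y_i$, and each is the
preimage of $Y'$ under a primitive recursive function. As $Y'$ is regular,
they are all regular, which gives $\Sigma_1(Y)$-induction. Under this
induction, the $\Delta_1(Y)$-definable sets form a model of $\RCA_0$
\cite[proof of Lemma~IX.1.8]{simpson}.
\end{proof}

\begin{proposition}\label{prop:low}
There is a $\Pi^0_1$-formula $\xi(t,A,R)$ with the following property. Let
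$\M=(M,S)\models\RCA_0+\BSig_2$, and let $A,R\in S$ be such that
$\M\models T(R)$. Let $X=\{t\in M:\M\models\xi(t,A,R)\}$ and
$Y=(A\oplus R)\oplus X$. Then $Y$ is regular, and
$$(M,S_Y)\models\RCA_0+\Tame(R,X).$$
\end{proposition}

The rest of this section proves the proposition. We work in $\M$, and write
$Z=A\oplus R$ and $w=w_R$.

\subsection{Construction}

For a non-empty finite set $E$, let $J(E)$ be the set of all $e<\max E$ such
that $\Phi_e^{Z\oplus E}(e)$ halts in fewer than $\max E$ steps, with all
oracle queries below $\max E$. Let $J(\emptyset)=\emptyset$. Then $E\preceq F$
implies $J(E)\subseteq J(F)$, and for every regular unbounded set $X$,
\begin{equation}\label{eq:jump}
(Z\oplus X)'=\bigcup_{t\in X}J(X\cap[0,t]).
\end{equation}

\begin{definition}
The \emph{rank} of a non-empty finite set $E$ is the least element of
$$\{\card E\}\ \cup\ \bigl(J(E)\setminus J(E\setminus\{\max E\})\bigr).$$
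A stage $s$ \emph{respects} a finite set $E$ if either $E=\emptyset$, or
$w(x,s)=w(x,\max E)$ for every $x$ smaller than the rank of $E$.
\end{definition}

Informally, $E$ has small rank if it is short, or if its last element makes a
computation of small index halt. The smaller the rank, the fewer the changes
of $w$ which can injure $E$.

Define finite sets $F_s\subseteq[0,s)$ by primitive recursion in $Z$. Let
$F_0=\emptyset$, and
$$F_{s+1}=E\cup\{s\},\quad\text{where $E$ is the longest initial segment of
$F_s$ respected by $s$.}$$
Let $\xi(t,A,R)$ be a $\Pi^0_1$-formula defining the set of elements which are
never removed:
$$X=\{t:\forall s>t\ \ t\in F_s\}.$$
Write $r(t)$ for the rank of $F_{t+1}$. A number $t$ enters at $F_{t+1}$ and
never returns once removed, and only final segments are removed. This gives
the following two properties.
\begin{itemize}
\item[(a)] If $t\in F_s$, then $F_s\cap[0,t]=F_{t+1}$. Consequently, if
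$t\in X$, then $X\cap[0,t]=F_{t+1}$.
\item[(b)] If $t<t'$ are consecutive in $F_s$, then
$F_{t'+1}=F_{t+1}\cup\{t'\}$. So $t'$ respects $F_{t+1}$, that is,
$w(x,t)=w(x,t')$ for every $x<r(t)$.
\end{itemize}

\subsection{Verification}

\begin{lemma}\label{lem:permanent}
The set $X$ is regular. Moreover, for every $b$ there is some $n$ such that
for all $s\geq n$, every $t\in F_s$ with $r(t)\leq b$ belongs to $X$.
\end{lemma}
\begin{proof}
For any $m$, the finite sets $F_s\cap[0,m)$ are non-increasing for $s\geq m$.
So they are eventually constant, with final value $X\cap[0,m)$. In particular,
$X$ is regular.

Given $b$, take $m$ as in Lemma~\ref{lem:settle}, and take $n$ such that
$F_s\cap[0,m)=X\cap[0,m)$ for all $s\geq n$. Let $s\geq n$ and $t\in F_s$ with
$r(t)\leq b$. If $t<m$, then $t\in X$ by choice of $n$. If $t\geq m$, then by
choice of $m$, every $u>t$ respects $F_{t+1}$. By (a), $t\in F_u$ therefore
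implies $t\in F_{u+1}$, and $t\in X$ follows by induction on $u$.
\end{proof}

\begin{lemma}\label{lem:is-tame}
The set $X$ is $R$-tame.
\end{lemma}
\begin{proof}
Suppose that $X\subseteq[0,b)$. Take $n$ as in Lemma~\ref{lem:permanent} for
$b+1$, and let $s>\max(n,b)$. The set $F_s\setminus X$ is coded and contains
$s-1$; let $t$ be its least element. By (a), $F_{t+1}\subseteq X\cup\{t\}$, so
$r(t)\leq\card F_{t+1}\leq b+1$. Then $t\in X$, a contradiction. So $X$ is
unbounded.

Fix $x$. Let $t<t'$ be consecutive in $X$, with $w(x,t)\neq w(x,t')$. By (a)
and (b), $r(t)\leq x$. So either $t$ is one of the first $x$ elements of $X$,
or some $e\leq x$ belongs to $J(X\cap[0,t])\setminus J(X\cap[0,t))$. By
monotonicity of $J$, each $e$ does so for at most one $t$. Hence any initial
segment of $X$ contains at most $x+(x+1)$ such pairs.
\end{proof}

\begin{lemma}\label{lem:is-low}
The set $(Z\oplus X)'$ is regular.
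\end{lemma}
\begin{proof}
Fix $b$, and take $n$ as in Lemma~\ref{lem:permanent}. We claim that for every
$e<b$,
$$e\in(Z\oplus X)'\quad\text{iff}\quad\exists s\geq n\ \ e\in J(F_s).$$
If $e\in(Z\oplus X)'$, then by \eqref{eq:jump} and (a), $e\in J(F_{t+1})$ for
some $t\in X$. For every $s>t$ we have $F_{t+1}\preceq F_s$, so $e\in J(F_s)$.

Conversely, suppose $s\geq n$ and $e\in J(F_s)$. By (a), the shortest
$E\preceq F_s$ with $e\in J(E)$ is $F_{t+1}$ for some $t\in F_s$. By its
minimality, $r(t)\leq e<b$, so $t\in X$. Thus $e\in J(X\cap[0,t])$, and
$e\in(Z\oplus X)'$. This proves the claim.

The right-hand side of the claim is $\Sigma^0_1$ in $\M$, so
$(Z\oplus X)'\cap[0,b)$ is coded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Lemmas~\ref{lem:permanent} and~\ref{lem:is-low}, $Y=Z\oplus X$ and $Y'$ are
regular. By Lemma~\ref{lem:folklore}, $(M,S_Y)\models\RCA_0$. This model
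contains $A$, $R$ and $X$, and it satisfies $\Tame(R,X)$ by
Lemma~\ref{lem:is-tame}.
\end{proof}

\section{Polynomial simulation}\label{sec:simulation}

Since $X$ is defined by a single formula, Proposition~\ref{prop:low} describes
an ordinary interpretation. It lets us remove a tame set from a proof at
polynomial cost.

\begin{lemma}\label{lem:eliminate}
There is a polynomial-time algorithm which, given an arithmetic formula
$\varphi(A,R)$ and an $\RCA_0$-proof of
$$\forall A\,\forall R\,\forall X\,(\Tame(R,X)\to\varphi(A,R)),$$
outputs an $(\RCA_0+\BSig_2)$-proof of
$\forall A\,\forall R\,(T(R)\to\varphi(A,R))$.
\end{lemma}
\begin{proof}
Consider the following translation $\chi\mapsto\chi^*$, with two parameters
$A$ and $R$. Let $Y$ abbreviate $(A\oplus R)\oplus\{t:\xi(t,A,R)\}$. Numbers
and the arithmetic operations are unchanged. Set variables range over
\emph{codes}, that is, pairs $\langle i,j\rangle$ such that $W^Y_j$ is the
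complement of $W^Y_i$. Membership $n\in^*\langle i,j\rangle$ means
$n\in W^Y_i$, and equality of sets is extensional. Thus $\chi^*$ says that
$\chi$ holds in $(M,S_Y)$.

By Proposition~\ref{prop:low} and the completeness theorem, $\RCA_0+\BSig_2$
proves that $T(R)$ implies the following:
\begin{itemize}
\item[(1)] $\sigma^*$, for each of the finitely many axioms $\sigma$ of
$\RCA_0$;
\item[(2)] there are codes $c_A,c_R,c_X$ such that $\Tame^*(c_R,c_X)$ holds
and, for all $n$, $n\in^* c_A\leftrightarrow n\in A$ and
$n\in^* c_R\leftrightarrow n\in R$.
\end{itemize}
We fix one such proof. It does not depend on the input.

The algorithm renames the variables of the input proof away from the
parameters and translates it line by line, under the hypothesis $T(R)$, using
(1) for the axioms. This takes polynomial time, as for any fixed
interpretation. Instantiating the translated conclusion with the codes from
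(2) gives $\varphi^*(c_A,c_R)$. Since $\varphi$ is arithmetic, this formula
differs from $\varphi(A,R)$ only in its membership atoms, which are equivalent
to the original ones by (2). So the equivalence of the two formulas is derived
with one step for each subformula of $\varphi$.
\end{proof}

We are now in a position to prove the transfer theorem.

\begin{reptransfer}
Let $\Usf$ be a theory in second-order arithmetic whose axioms include those
of $\RCA_0$. If $\RCA_0$ polynomially simulates $\Usf$ with respect to
$\forall\Sigma^0_2$-sentences, then $\RCA_0+\BSig_2$ polynomially simulates
$\Usf$ with respect to $\forall\Sigma^0_3$-sentences.
\end{reptransfer}
\begin{proof}
Let $p$ be a $\Usf$-proof of a $\forall\Sigma^0_3$-sentence $\psi$. Like
quantifiers can be contracted by pairing and join, and an $\RCA_0$-proof of
the resulting equivalence can be written in polynomial time. So we may assume
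that
$$\psi\ \equiv\ \forall A\,\forall a\ \neg\,\forall x\,\exists y\,\forall z\
\theta(A,a,x,y,z)$$
with $\theta$ a $\Delta^0_0$-formula. Let
\begin{align*}
D(A,a,R)\ &\equiv\ \forall x\,\forall y\,\forall z\,
   \bigl(R(x,y,z)\leftrightarrow\theta(A,a,x,y,z)\bigr),\\
\hat\psi\ &\equiv\ \forall A\,\forall R\,\forall X\,
   \bigl(\Tame(R,X)\to\forall a\,\neg D(A,a,R)\bigr).
\end{align*}
Since $\Tame$ is $\Pi^0_2$ and $D$ is $\Pi^0_1$, the sentence $\hat\psi$ is
$\forall\Sigma^0_2$ once put in prenex form. We transform $p$ in four steps.
\begin{enumerate}
\item Extend $p$ to a $\Usf$-proof of $\hat\psi$, as follows. If $\Tame(R,X)$
holds, then so does $T(R)$, by Lemma~\ref{lem:tame-implies}. If $D(A,a,R)$
also held, we would get $\forall x\exists y\forall z\,\theta(A,a,x,y,z)$,
contradicting $\psi$.
\item Apply the hypothesis on $\Usf$ to obtain an $\RCA_0$-proof of
$\hat\psi$.
\item Apply Lemma~\ref{lem:eliminate} to obtain an $(\RCA_0+\BSig_2)$-proof of
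$$\forall A\,\forall R\,\bigl(T(R)\to\forall a\,\neg D(A,a,R)\bigr).$$
\item Extend it to a proof of $\psi$, as follows. Given $A$ and $a$,
$\Delta^0_0$-comprehension yields a set $R$ such that $D(A,a,R)$. Then $T(R)$
fails, and hence so does $\forall x\exists y\forall z\,\theta(A,a,x,y,z)$.
\end{enumerate}
Steps 1 and 4 substitute $\theta$ into fixed derivations, and use one instance
of comprehension. Steps 2 and 3 each call a polynomial-time algorithm once.
The whole transformation therefore runs in polynomial time.
\end{proof}

\begin{repmain}
With respect to $\forall\Sigma^0_3$-sentences, $\WKL_0+\RT^2_2$ is
polynomially simulated by $\RCA_0+\BSig_2$.
\end{repmain}
\begin{proof}
Apply Theorem~\ref{thm:transfer} to $\Usf=\WKL_0+\RT^2_2$. Its hypothesis is
Theorem~\ref{thm:kwy}.
\end{proof}

\begin{remark}
If running times are ignored, the same four steps show that every
$\forall\Sigma^0_2$-conservative extension of $\RCA_0$ has all its
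$\forall\Sigma^0_3$-theorems provable in $\RCA_0+\BSig_2$. In particular, the
conservation theorem of~\cite{lpy} follows from that of~\cite{py}.
\end{remark}

\end{document}
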